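\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[centering,includehead,width=140mm,height=21cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\trop}{trop}
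\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\real}{Real}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\begin{document}

\title{The Complexity of Realizing Curves in a Tropical Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical geometry, tropical realizability, computational complexity}

\begin{abstract}
Let $E$ be a plane in an algebraic torus over an algebraically closed field $K$. An algorithm of Gathmann, Schmitz, and Winstel decides whether a balanced $1$-dimensional fan $C$ is the tropicalization of a curve in $E$, finds the dimension of the space of these curves, and decides whether one of them is irreducible. We determine the complexity of this problem. All three questions can be answered in time polynomial in the degree of $C$, and also in space polynomial in the binary size of $C$. Our main result is the matching lower bound: for every $K$ there is a single plane $E$ in which realizability and irreducible realizability are PSPACE-complete, even for fans with a bounded number of rays. In particular, no finite list of polynomial equations, inequalities, and congruences describes the realizable curves in this plane.
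\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

Tropicalization turns a subvariety of an algebraic torus into a weighted polyhedral fan. To draw algebraic conclusions from the combinatorics of such fans one has to know which of them arise in this way. One of the simplest settings in which this question has no obvious answer is that of curves in a \emph{plane} $E$, that is, in a $2$-dimensional linear subvariety of a torus. Given a balanced $1$-dimensional fan $C$ in the Bergman fan $\trop(E)$, the \emph{relative realization problem} asks for an algebraic curve in $E$ with tropicalization $C$.

There are two kinds of results on this problem. Bogart and Katz \cite{BK} and Brugall\'e and Shaw \cite{BS} found obstructions in terms of intersection numbers, adjunction, and the Hessian. These are quick to evaluate, but they are not complete. Gathmann, Schmitz, and Winstel \cite{GSW} gave further obstructions and, as their main result, a complete algorithm. It decides realizability, computes the dimension of the realization space, and decides whether there is an irreducible realization. Birkmeyer and Gathmann later extended the realizability test to curves over Puiseux series \cite{BG}.

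The costs of the two approaches are far apart. A tropical curve of degree $d$ with few rays is described by $O(\log d)$ digits, and the obstructions are evaluated directly on these data. The algorithm solves a linear system in about $d^2/2$ unknowns, and hence uses exponential space. Its irreducibility test also runs through all decompositions of $C$, whose number need not be polynomial in $d$. On the basis of their computations, the authors of \cite{GSW} considered an easy general rule for realizability unlikely.

In this paper we find the exact complexity of the problem. After fixing notation in section \ref{sec-trop}, we show in section \ref{sec-upper} that realizability, the realization dimension, and irreducible realizability can be computed in polynomial space, and also in time polynomial in $d$ (see Propositions \ref{prop-space} and \ref{prop-time}). These bounds follow quickly from \cite{GSW} and known algorithms. Our main result is that the first one is optimal: \emph{over every algebraically closed field there is a plane $E$ in which relative realizability is PSPACE-complete} (see Theorem \ref{thm-main}). The plane is fixed, the number of rays of $C$ can be bounded in advance, and the same holds for irreducible realizability. As a consequence we prove the expectation of \cite{GSW} in the following form. No finite list of polynomial equations, inequalities, and congruences characterizes the realizable curves in $E$. Unless $\mathrm{NP}=\mathrm{PSPACE}$, there is not even a complete system of obstructions with efficiently checkable certificates (see Corollary \ref{cor-rules}).

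The proof has two parts. In section \ref{sec-automata} we show that it is PSPACE-hard to evaluate a long product of fixed matrices whose order is prescribed by a fixed number of arithmetic progressions. This rests on the theorem of Cai and Furst \cite{CF}, which builds on Barrington's \cite{Bar}, and on the idea of Nguyen and Pak \cite{NP} of encoding arithmetic progressions in continued fractions.

In section \ref{sec-hard} we translate such a product into a tropical curve. Its realizations have equations $\sum_k g_k(x)\,y^k$, where each $g_k$ lies in a complete linear system on $\PP^1$, as in the theory of surfaces with a torus action \cite{IS}. The degrees of these systems are sums of floor functions of $k$, and this lets us choose which $g_k$ may be non-zero. Tangency conditions of high order along a vertical line then impose linear relations, and conditions along horizontal lines provide a shift in $k$. Many additional coefficients absorb all the conditions that are not wanted.

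The plane obtained in this way is the complement of a large grid of lines. We do not determine the complexity for the general plane in a $3$-dimensional torus (see Remark \ref{rem-open}).

\section{Tropical Curves in Planes} \label{sec-trop}

We begin with our conventions, and with a description of tropicalization for the planes that will be used later.

\begin{notation}[Realizability] \label{not-real}
Let $K$ be an algebraically closed field. We set $p=\operatorname{char}K$ if this is positive, and $p=1$ otherwise. The group of $m$-th roots of unity in $K$ is denoted by $\mu_m$.

Let $E$ be a plane in a torus over $K$. A \emph{tropical curve} $C$ in $\trop(E)$ is a balanced rational $1$-dimensional fan in $\trop(E)$ with non-negative integer multiplicities. We describe it by its \emph{weighted vectors}, the primitive generators of the rays times their multiplicities. Its \emph{realization space} $\real(C)$ is the set of effective $1$-cycles $Y$ in $E$ with $\Trop(Y)=C$. We call $C$ \emph{realizable} if $\real(C)\neq\emptyset$, and \emph{irreducibly realizable} if $\real(C)$ contains an irreducible curve with multiplicity $1$.
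\end{notation}

\begin{convention}[Computations] \label{conv-comp}
In all statements on complexity the plane $E$ is fixed, and defined over a finite extension of the prime field. The input is the list of weighted vectors of $C$, written in binary. For standard facts from complexity theory we refer to \cite{Pap}.

In our reductions, all numbers are obtained from the input by boundedly many arithmetic operations, divisions with remainder, and powers of integers or $2\times2$ matrices with polynomially bounded exponents. So the reductions can be computed in polynomial time, and also in polylogarithmic space.
\end{convention}

\begin{construction}[Grid planes] \label{constr-grid}
Let $\calA,\calB\subset K$ be finite and non-empty. The functions $x-a$ and $y-b$ for $a\in\calA$ and $b\in\calB$ embed
\[ E=(K\setminus\calA)\times(K\setminus\calB) \]
as a plane in a torus. Let $u_a$ and $v_b$ be the corresponding unit vectors, and set $u_\infty=-\sum_{a\in\calA}u_a$ and $v_\infty=-\sum_{b\in\calB}v_b$. The points $(a,b)\in\PP^1\times\PP^1$ with $a\in\calA\cup\{\infty\}$ and $b\in\calB\cup\{\infty\}$ are called \emph{grid points}. Then $\trop(E)$ is the union of the cones spanned by $u_a$ and $v_b$ for all grid points.

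At a grid point we use the local coordinates $x-a$ and $y-b$, replaced by $1/x$ and $1/y$ at infinity. The \emph{local Newton polygon} of a bihomogeneous form at this point is the sum of $\RR^2_{\ge0}$ and the convex hull of the exponents in its local expansion.
\end{construction}

\begin{construction}[Newton data] \label{constr-data}
A \emph{Newton datum} consists of a bidegree $(d_1,d_2)$ in $(x,y)$ and, for each grid point, a lattice polygon $N_{ab}$ of the above form with vertices $(i_{ab},0)$ and $(0,j_{ab})$ on the two axes. We call it \emph{admissible} if all numbers $d_2-\sum_b j_{ab}$ and $d_1-\sum_a i_{ab}$ are non-negative.

In this case we take these numbers as the multiplicities of $u_a$ and $v_b$, respectively. For each compact edge of $N_{ab}$, with edge vector $(j,-i)$ where $i,j>0$, we add the weighted vector $iu_a+jv_b$. The sum of all weighted vectors is $d_2\sum_a u_a+d_1\sum_b v_b=0$. So we obtain a tropical curve, from which the datum can clearly be recovered.
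\end{construction}

The following description is well known, see for instance the introduction of \cite{BS}.

\begin{lemma}[Realizations in a grid plane] \label{lem-grid}
Let $C$ be the curve of an admissible Newton datum. Then $\real(C)$ consists of the divisors of the forms of bidegree $(d_1,d_2)$ whose local Newton polygons are the $N_{ab}$.
\end{lemma}

\begin{proof}
An effective cycle $Y$ in $E$ is the divisor of a form $F$ that vanishes on no boundary line. The curve $\Trop(Y)$ is obtained by adding up, ray by ray, the vectors of orders of the coordinate functions on all branches of $Y$ at the boundary \cite{ST}. Consider a branch at a grid point $(a,b)$ on which the local coordinates have orders $i$ and $j$. It contributes $iu_a+jv_b$, and the Newton polygon of its local equation has a single compact edge, from $(j,0)$ to $(0,i)$. Newton polygons add under multiplication. The remaining branches contribute their intersection multiplicities with the boundary lines to the rays $u_a$ and $v_b$. Hence $\Trop(Y)$ is the curve of the Newton datum of $F$, and the claim follows since a curve determines its datum.
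\end{proof}

\section{Computing Realizability} \label{sec-upper}

Let $E$ be any plane, and let $C$ be a tropical curve of degree $d$ in $\trop(E)$. We will use two results of Gathmann, Schmitz, and Winstel.

First, $\real(C)$ is the following set of forms $f$ of degree $d$ on $\overline E\cong\PP^2$, up to scalars \cite[Algorithm 4.15]{GSW}. For each basis $A$ of the matroid of $E$, write $f$ in the three coordinates indexed by $A$, and take the Newton polytope of the projection of $C$ to these coordinates. The coefficients of $f$ must vanish outside this polytope, and must not vanish at its vertices.

Second, a realizable curve $C$ is irreducibly realizable if and only if $\dim\real(D_1)+\dim\real(D_2)<\dim\real(C)$ for all decompositions $C=D_1+D_2$ into non-zero realizable curves \cite[Proposition 4.16]{GSW}.

\begin{proposition}[Polynomial space] \label{prop-space}
Realizability, the dimension of $\real(C)$, and irreducible realizability can be computed in space polynomial in the binary size of $C$.
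\end{proposition}

\begin{proof}
Suppose first that the input is padded to a length of at least $d$. The entries of the linear forms occurring in the above conditions are coefficients of products of $d$ ternary linear forms. They can therefore be computed in uniform NC. The curve is realizable if and only if none of the forms belonging to a vertex lies in the span of the equations, and then $\dim\real(C)$ is given by the rank of the equations. After restricting scalars to the prime field, all these ranks can be computed in uniform NC \cite{Mul}, and hence in polylogarithmic space. As the padding need not be stored, this is polynomial space in terms of the original input.

For irreducibility we run through the decompositions $C=D_1+D_2$. Each of them has polynomial size, and the working space can be reused.
\end{proof}

The enumeration of decompositions can also be avoided.

\begin{proposition}[Polynomial time in the degree] \label{prop-time}
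Realizability, the dimension of $\real(C)$, and irreducible realizability can be computed in time polynomial in $d$.
\end{proposition}

\begin{proof}
The first two problems are solved by Gaussian elimination. So let $C$ be realizable with $d\ge2$, and let $f_0,\dots,f_N$ be a basis of the solution space $\calL$ of the equations. As $\real(C)$ is dense and open in $\PP(\calL)$, we have to decide whether $\calL$ contains an irreducible form. Choose a set $\Omega\subset K$ of $12d^6+1$ elements, consisting of small integers or lying in a finite field of polynomial size. Test all forms
\[ \alpha f_0+\beta\sum_i\lambda^if_i+\gamma\,(f_j+\varepsilon f_k)
   \qquad\text{with }\alpha,\beta,\gamma,\lambda\in\Omega
   \text{ and }\varepsilon\in\{0,1\} \]
for absolute irreducibility. This takes polynomial time \cite{Kal85,Kal95}. We claim that one of these forms is irreducible if some form in $\calL$ is.

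We may assume that $N\ge1$, so that the $f_i$ have no common factor. Each irreducible factor of $f_0$ then divides $g=\sum_i\lambda^if_i$ for at most $N$ values of $\lambda$. So we can fix $\lambda\in\Omega$ such that $g$ is prime to $f_0$. Suppose that the span of $f_0$, $g$, and a further form $f$ contains no irreducible form. By the theorem of Bertini and Krull \cite[Chapter 3]{Sch}, either $p>1$ and the three forms are $p$-th powers, or they are binary forms of degree at least $2$ in two coprime forms $\varphi,\psi$. In the second case we may take for $\varphi/\psi$ a generator of the algebraic closure of $K(g/f_0)$ in the function field, which does not depend on $f$. Hence all such $f$ lie in a union of at most two linear spaces without irreducible forms.

As $\calL$ is contained in neither space, some $f=f_j+\varepsilon f_k$ lies in neither. The reducible forms in the span of $f_0$, $g$, and this $f$ satisfy a non-trivial equation of degree at most $12d^6$ \cite{Kal95}. Such an equation cannot vanish on all of $\Omega^3$.
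\end{proof}

\section{Automata and Arithmetic Progressions} \label{sec-automata}

This section contains no geometry. Its goal is a PSPACE-hard problem that involves only fixed matrices and a fixed number of arithmetic progressions (see Proposition \ref{prop-schedule}).

We fix a PSPACE-complete language $\Lambda$. By the theorem of Cai and Furst \cite{CF}, there are a polynomial $l=l(|\omega|)$ and maps $\pi(\omega,\tau)$ of $\{1,\dots,5\}$ to itself, computable in polynomial time from a word $\omega$ and an integer $0\le\tau<2^l$, such that
\begin{equation} \label{eq-cf}
 \omega\in\Lambda\quad\Longleftrightarrow\quad
 \bigl(\pi(\omega,2^l-1)\circ\cdots\circ\pi(\omega,0)\bigr)(1)=1.
\end{equation}

\begin{convention}[Formulas]
By a \emph{formula} we mean a first-order formula of fixed shape, with variables ranging over $\{0,\dots,n-1\}$ and atoms of the form $\sum_ic_ix_i\ge c$. The constant terms $c$ are fixed integers. The integer coefficients $c_i$ and the bound $n$ may depend on the input, and $n$ is taken large enough. Note that an integer $a$ depending on the input can be used in a formula as $a\cdot x$ with $x=1$. In particular, we can take remainders modulo such a number.
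\end{convention}

The next lemma is a variant of the continued fraction construction of \cite{NP}.

\begin{lemma}[Binary digits] \label{lem-bits}
There is a formula in $g$ and $x$, with coefficients computable in time polynomial in $s$, which for $x<2^s$ says that $g=2^i$ for some $i<s$ and that the $i$-th binary digit of $x$ is $1$.
\end{lemma}

\begin{proof}
Set $a=2^s$, and define vectors in $\NN^2$ by $z_0=(1,0)$, $w_0=(0,1)$, and
\[ z_{i+1}=z_i+aw_i,\qquad w_{i+1}=w_i+az_{i+1}. \]
Then $\det(z_i,w_i)=1$ for all $i$. Let $\sigma$ be the cone spanned by $z_0$ and $z_s$, and let $H$ be the set of points $z_i+jw_i$ with $0\le i<s$ and $0\le j\le a$, ordered by their second coordinates. Consecutive points of $H$ have determinant $1$, so $H$ generates the monoid $\sigma\cap\ZZ^2$. For $i<s$ the linear form $\det(\,\cdot\,,w_i)$ is positive on $z_0$ and $z_s$, and it is $1$ on $z_i+jw_i$. Hence $H$ is the set of indecomposable elements of this monoid, and so it is defined by a formula.

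Now let $Q=2a^2-1$ and $\ell(x_1,x_2)=ax_1+x_2$. We have $\ell(w_0)=1$, $\ell(w_1)=Q+2$, and $w_{i+1}=(a^2+2)w_i-w_{i-1}$. By induction, $\ell(w_i)\equiv2^i$ modulo $Q$.

Let $D(g,v)$ be the following statement: there are points $z\le z'$ in $H$ that differ from their successors by the same vector $w$, such that $g$ and $v$ are the remainders of $\ell(w)$ and $\ell(z'-z)$ modulo $Q$. Here necessarily $w=w_i$ and $z'-z=jw_i$ with $i<s$ and $0\le j<a$. As $j\,2^i<Q$, the statement $D(g,v)$ means that $g=2^i$ and $v=j\,2^i$ for such $i$ and $j$. The required formula says that there is a $v$ with $D(g,v)$ and $g\le x-2v<2g$.
\end{proof}

\begin{definition}[Schedules]
A \emph{schedule} consists of an integer $T\ge1$ and pairwise disjoint arithmetic progressions $P_1,\dots,P_r\subset\ZZ$ whose differences are prime to $p$. All these data are given in binary. We set $I_j=P_j\cap[0,T)$, and denote by $I_0$ the set of the remaining integers in $[0,T)$. For $\tau\in I_j$ we write $j(\tau)=j$.
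\end{definition}

\begin{proposition}[Scheduled products] \label{prop-schedule}
There are square matrices $A_0,\dots,A_r$ with entries in $\{0,1\}$ for which it is PSPACE-hard to decide whether a given schedule satisfies
\begin{equation} \label{eq-product}
 A_{j(T-1)}\cdots A_{j(1)}A_{j(0)}\,e_1=0\quad\text{over }K.
\end{equation}
\end{proposition}

\begin{proof}
We reduce $\Lambda$ to this problem in four steps. All automata are finite, deterministic, and independent of $\omega$.

\textbf{Step 1:} For each map $\pi_0$ of $\{1,\dots,5\}$ to itself, the statement $\pi(\omega,\tau)=\pi_0$ is a formula in $\tau$.

To see this, consider the $S\times S$ tableau of a one-tape Turing machine computing $\pi$, where $S$ is polynomial in $|\omega|$. We use Lemma \ref{lem-bits} with $s=S^2$, and represent the cell $(i,j)$ by $g=2^{iS+j}$. For each symbol of the tableau we quantify existentially over a number below $2^s$ whose digits mark the cells with this symbol. The neighbors of a cell are obtained by multiplying or dividing $g$ by $2$ and $2^S$. So the transition rules can be checked by quantifying over $g$. In the same way we compare the first row with the digits of $\tau$ and of an integer encoding $\omega$, and read the output from the last row. For $\tau\ge2^l$ we let $\pi(\omega,\tau)$ be the identity.

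\textbf{Step 2:} Put these formulas into prenex form, with quantified variables $x_{k-1},\dots,x_0$ from the outside in, and set $x_k=\tau$. Suppose that an automaton reads the truth values of all atoms, and of the atoms $x_i\ge1$, for all tuples $(x_k,\dots,x_0)\in\{0,\dots,n-1\}^{k+1}$ in lexicographic order. It then sees when a variable has run through its range. So it can evaluate all formulas by storing one bit for each quantifier. If it also keeps track of the current image of $1$, it decides \eqref{eq-cf}.

We now replace the tuples by the integers $b=\sum_ix_iB^i$ with $0\le x_i<B$, for a large base $B$. The condition $x_i<n$ is determined by the parities of $\fl{b/B^{i+1}}$ and $\fl{b/B^{i+1}-n/B}$. We let the automaton skip all $b$ for which one of these conditions fails. For the other $b$ and an atom $\sum_ic_ix_i\ge c$, set $\theta=\sum_ic_iB^{-i-1}$. Then
\[ \theta b\equiv\frac1B\Bigl(\sum_ic_ix_i+\varepsilon\Bigr)\pmod 1
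   \qquad\text{with}\quad |\varepsilon|\le\frac{2n}B\sum_i|c_i|. \]
So if $B>4n\,(1+|c|+\sum_i|c_i|)$, the atom is true if and only if $\fl{2\theta b+(1-2c)/B}$ is even.

Hence $\Lambda$ is decided by an automaton that reads, for $0\le b<B^{k+1}$, the parities of a fixed number of expressions $\fl{\theta_jb+\beta_j}$ with rational $\theta_j,\beta_j$. The integers $\fl{\beta_j}$ do not depend on $\omega$, so we can subtract them. We can also add even integers to the $\theta_j$, and increase the $\beta_j$ slightly. Thus we may assume that $\theta_j>0$, that $0<\beta_j<1$, and that $\theta_jb+\beta_j$ is never an integer.

\textbf{Step 3:} Choose a large integer $U$ prime to $p$, and integers $d_j$ prime to $p$ with $|d_j-U/\theta_j|\le2$. The number of elements of the progression $-\fl{\beta_jd_j}+d_j\ZZ$ in $(0,bU]$ is the floor of $(bU+\fl{\beta_jd_j})/d_j$. This quotient differs from $\theta_jb+\beta_j$ by at most $(2\theta_jb+1)/d_j$. For a suitable $U$ with polynomially many digits the two floors therefore agree for all $b<B^{k+1}$.

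Now let an automaton be told, at each time $0,1,\dots,B^{k+1}U-1$, which of these progressions and of $U\ZZ$ contain this time. It counts the elements of the progressions modulo $2$, and performs one step of the previous automaton at each multiple of $U$. In this way it decides $\Lambda$.

\textbf{Step 4:} Call the progressions of Step 3 $P_1,\dots,P_{r-1}$. To make them disjoint, choose $r'>r$ prime to $p$, replace $P_j$ by $r'P_j+j$, and set $T=r'B^{k+1}U$. The automaton now collects its information over $r'$ consecutive times. Let $P_r$ be a progression through $T-1$ whose difference is larger than $T$, divisible by $r'$, and prime to $p$. It is disjoint from the others.

Finally, let $A_0,\dots,A_{r-1}$ be the transition matrices of the automaton, with initial state $e_1$. Let $A_r$ be the diagonal matrix with entries $0$ at the accepting states and $1$ at the others. Then \eqref{eq-product} holds if and only if $\omega\in\Lambda$.
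\end{proof}

\section{Hardness of Relative Realizability} \label{sec-hard}

We fix the matrices of Proposition \ref{prop-schedule}. From them we will construct a grid plane $E$, and then for each schedule a tropical curve $C$ in $\trop(E)$ that is realizable if and only if \eqref{eq-product} holds. An object is called \emph{fixed} if it does not depend on the schedule.

\subsection{A linear system}

We first express \eqref{eq-product} by equations of a very restricted shape.

\begin{construction}[The unknowns] \label{constr-unknowns}
Consider the equation
\begin{equation} \label{eq-system}
 \sum_{j=0}^rX_j=c\,e_1+t\sum_{j=0}^rA_jX_j,
\end{equation}
where $c\in K$, and $X_j$ is a vector of polynomials in $t$ with exponents in $I_j$. By comparing coefficients we see that it has a solution with $c\ne0$ if and only if \eqref{eq-product} holds. We list $c$ and the entries of the $X_j$ as $Z_1=c,Z_2,\dots,Z_s$, and denote their sets of allowed exponents by $J_1=\{0\},J_2,\dots,J_s$.

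Choose $h\in\{3,5\}$ and distinct primes $p_1,\dots,p_4\ge7$, all different from $p$. Let $m_1>p_1(s+1)$ be a power of $p_1$, and set $M=hm_1p_2p_3p_4$. Define $0<o_i<M$ for $i=1,\dots,s$ by
\[ o_i\equiv p_1i+1\pmod{m_1},\qquad o_i\equiv0\pmod{hp_2p_3p_4}. \]
Set $q=T+1$ and $R=K[y]/(y-1)^q$. As $M$ is prime to $p$, the substitution $t=y^M$ identifies the polynomials of degree less than $q$ with $R$. So we may read \eqref{eq-system} in $R$.

Since $h$ divides $M$ and all $o_i$, multiplication by $y^M$ or $y^{o_i}$ is an iterate of multiplication by $y^h$. Introducing unknowns for the intermediate results, we rewrite \eqref{eq-system} as a fixed system of homogeneous linear equations with integer coefficients. Its unknowns take values in $R$ and are of three types:
\begin{itemize}
\item \emph{masked} unknowns $Y_i=y^{o_i}Z_i(y^M)$, which are required to lie in the span of the $y^{o_i+M\tau}$ with $\tau\in J_i$;
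\item \emph{pairs} $(P,P')$, which are required to satisfy $P'=-y^hP$;
\item \emph{free} unknowns, on which there is no further condition.
\end{itemize}
Then \eqref{eq-product} holds if and only if there is a solution with $Y_1\ne0$.
\end{construction}

\begin{construction}[Families and labels] \label{constr-labels}
Next we bring this system into a form in which the equations are divided into four \emph{families}. For each unknown $X$ we introduce a sufficiently long chain $X^1,X^2,X^3,\dots$ of at least three new free unknowns. The equations $X^i+X^{i+1}=0$ are put alternately into families $2$ and $3$. If $X$ is free we replace it by $X^1$. Otherwise we add the equation $X+X^1=0$, to family $1$ if $X$ is masked, and to family $4$ if $X$ is a member of a pair. The chains provide copies of $X$ with both signs. So we can write each original equation as the vanishing of a sum of copies $X^i$ with $i\ge2$, using no copy twice. These equations go to family $4$.

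We call the resulting system $\Sigma$. Each of its equations says that a sum of distinct unknowns is zero, and each unknown occurs at most once in each family. A masked unknown or a member of a pair occurs in only one equation. A free unknown occurs in family $2$ or $3$, and is determined by the set of equations containing it.

The equation containing $Y_i$ gets the \emph{label} $p_1i+1$. For $e=2,3,4$ the equations of family $e$ get distinct labels of the form $p_ei+1$ with $i\ge1$, with one exception: for a pair $(P,P')$, the label of the equation of $P'$ is that of the equation of $P$ plus $h$. Let $m_e$ be a power of $p_e$ that exceeds all labels of family $e$ by at least $2$. Note that in each family $e\ge1$ the labels are prime to $p_e$ and larger than $h+1$.

We add a family $0$ with modulus $m_0=h$ and the single label $1$, and set $m=m_0m_1\cdots m_4$. An integer is \emph{labeled in family $e$} if it is congruent modulo $m_e$ to a label of this family. It is \emph{unlabeled} if it is labeled in none of the five families. All these data are fixed.
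\end{construction}

The unknowns will be stored in the coefficients of certain powers $y^k$. We refer to the exponents $k$ as \emph{layers}.

\begin{construction}[Layers] \label{constr-layers}
Let $\Pi$ be the product of $hm$ and the differences of the progressions of the schedule. It is prime to $p$. We call the following layers $k\ge0$ \emph{occupied}.
\begin{enumerate}
\item The layers of $Y_i$ are the numbers $o_i+M\tau$ with $\tau\in J_i$. We write $k_*=o_1$ for the only layer of $Y_1$.
\item For a free unknown, let $0<\kappa<m$ be congruent modulo each $m_e$ to the label of its equation in family $e$, or to $0$ if there is no such equation. Its layers are the numbers in $\kappa+\Pi\NN$.
\item For a pair $(P,P')$, let $0<\kappa<m$ be congruent to $1$ modulo $h$, to $0$ modulo $m_1m_2m_3$, and to the label of the equation of $P$ modulo $m_4$. The intervals $[\kappa,\kappa+h]+j\Pi$ with $0\le j<q$ are called \emph{runs}. Their first elements are the layers of $P$, and their last elements those of $P'$. The layers in $[\kappa+1,\kappa+h-1]+\Pi\NN$ are occupied as well, but belong to no unknown.
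\item The non-negative numbers in $\rho+\Pi\ZZ$ for all unlabeled $\rho\in(-m,0]$ are called \emph{slack layers}.
\end{enumerate}
We set $n(k)=5$ for slack layers, $n(k)=1$ for the other occupied layers, and $n(k)=0$ otherwise.
\end{construction}

\begin{lemma} \label{lem-layers}
The sets of layers in Construction \ref{constr-layers} are pairwise disjoint. This remains true if they are extended periodically, modulo $M$ in (1) and modulo $\Pi$ otherwise. Moreover:
\begin{enumerate}
\item For $e\ge1$, the occupied layers congruent modulo $m_e$ to a label of family $e$ are exactly the layers of the unknowns in the equation with this label.
\item The occupied layers congruent to $1$ modulo $h$ are exactly the ends of the runs.
\item The layer following a run is not occupied.
\end{enumerate}
\end{lemma}

\begin{proof}
The layers of a masked unknown are divisible by $hp_2p_3p_4$, so they are labeled only in family $1$. Those of a free unknown are labeled in family $2$ or $3$, and their labels determine the unknown. The layers of a run have residues $0,\dots,h$ modulo $m_1m_2m_3$, so they are not labeled in families $1,2,3$. In families $0$ and $4$ only the two ends of a run are labeled, and the residues modulo $m_4$ distinguish different pairs. Each run lies in $(0,m)+\Pi\ZZ$ together with the following layer, whereas no slack layer does. Finally, this following layer has residue $h+1$ modulo $m_1m_2m_3$. All claims follow from these observations.
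\end{proof}

\subsection{The plane and the curves}

Our next goal is to find concave functions whose floors add up to $n(k)-1$ on a long interval.

\begin{construction}[Walls] \label{constr-walls}
The indicator function of a periodic interval $[o,o']+\delta\ZZ$ is
\[ \fl{(k-o)/\delta}-\fl{(k-o'-1)/\delta}. \]
By a \emph{wall} we mean a function $\fl{(k-o)/\delta}$ with $M\mid\delta\mid\Pi$, where we allow $o$ to be replaced by $o+1$ or $o-1$ from some threshold $k_0\le q\Pi$ on.

We write $n(k)-[k=k_*]$ for $k\ge0$ as a signed sum of a fixed number $r_1$ of walls, as follows. For $i\ge2$, the indicator function of the layers of $Y_i$ is a signed sum of those of progressions in $o_i+M\ZZ$, cut off at $MT$. To cut off a progression, we move its first wall by $+1$ at $k_0=MT$. For a pair we take the periodic interval $[\kappa,\kappa+h]+\Pi\ZZ$, and move both walls inwards at $k_0=q\Pi$. Free unknowns and slack layers are given by whole progressions, the latter taken five times.

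By Lemma \ref{lem-layers}, every wall is constant on every run: below $q\Pi$ it can only jump at the boundary of its own periodic interval. For $k\ge q\Pi$, replacing $k$ by $k+\Pi$ changes the $i$-th signed wall by a constant $e_i=\pm\Pi/\delta$ prime to $p$. As $n$ is periodic in this range, we have $\sum_ie_i=0$. We now set
\[ q'=r_1q\Pi+5,\qquad L=q+q'+5,\qquad W=(q+L+2)\,\Pi. \]
On the integers in $[0,W]$, each wall is the floor of a rational affine function that takes no integer value at these points. Indeed, with $\eta=(k-k_0+\frac12)/(W+1)$ we can take
\[ \frac{k-o+\frac12}\delta,\qquad\frac{k-o-\eta}\delta,\qquad
   \text{or}\qquad\frac{k-o+1+\eta}\delta \]
if $o$ stays fixed, moves by $+1$, or moves by $-1$, respectively. Moreover, $-\fl\varphi=\fl{1-\varphi}$ for $\varphi\notin\ZZ$. After subtracting $1$ from one of these functions, we thus obtain affine functions $\varphi_1,\dots,\varphi_{r_1}$ with
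\[ \sum_i\fl{\varphi_i(k)}=n(k)-[k=k_*]-1\quad\text{and}\quad\varphi_i(k)\notin\ZZ
   \qquad\text{for }k=0,\dots,W. \]
\end{construction}

To obtain Newton polygons we need graphs with lattice vertices, and we have to control the layers outside $[0,W]$.

\begin{construction}[Concave functions] \label{constr-functions}
Set $\gamma=r_1+4$. On $[0,W]$ the sum $\sum_i\varphi_i$ lies strictly between $-1$ and $\gamma$. Hence $(\gamma-\sum_i\varphi_i)/(\gamma+1)$ takes values in $(0,1)$ there. We append $\gamma+1$ copies of this function to the list of the $\varphi_i$, and then subtract $\gamma$ from $\varphi_1$. Now $\sum_i\varphi_i=0$.

Let $\Delta\ge2$ be a common denominator of all coefficients. Choose a multiple $N>W$ of $\Delta m$ with $N>\Delta W\,|\varphi_i(0)|$ for all $i$, and set
\[ k_-=-N,\qquad k_+=(\Delta-1)N,\qquad
   \tilde\varphi_i(k)=\varphi_i(k)+\varphi_i(0)\,\frac kN. \]
The $\tilde\varphi_i$ have sum zero and take integer values at $k_\pm$. For $k=0,\dots,W$ they differ from the $\varphi_i$ by less than $1/\Delta$, so they have the same floors. As $\tilde\varphi_i(0)\notin\ZZ$, none of them is constant.

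Let $\lambda=(k-k_-)/(k_+-k_-)$. We consider the following concave functions on $[k_-,k_+]$, all of whose graphs have lattice vertices:
\begin{enumerate}
\item the functions $\tilde\varphi_i$;
\item $\gamma+1$ copies each of $\lambda$ and $1-\lambda$, with $\gamma$ added to one copy of $\lambda$;
\item $\gamma+1$ copies of the piecewise affine function $\vartheta$ with vertices $(k_-,-1)$, $(0,0)$, $(W,0)$, $(k_+,-1)$;
\item the piecewise affine function $\vartheta_*$ with vertices $(k_-,0)$, $(k_*,1)$, $(k_+,0)$;
\item two copies of the zero function.
\end{enumerate}
Their number is fixed. We assign $\lambda+\gamma$ to the point $\infty\in\PP^1$, and the two zero functions to $0$ and $1$. The others are assigned, in the above order, to fixed points $a_1,a_2,\ldots\in K^*$ such that $1,a_1^{-1},a_2^{-1},\dots$ are algebraic and linearly independent over the prime field.

Let $\calA=\{0,1,a_1,a_2,\dots\}$, and write $\psi_a$ for the function assigned to $a\in\calA\cup\{\infty\}$. For integers $k\in[k_-,k_+]$ we define
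\[ V_k=H^0\Bigl(\PP^1,\sum_a\fl{\psi_a(k)}\cdot a\Bigr)\quad\subset K(x). \]
\end{construction}

\begin{lemma}[Properties of the spaces $V_k$] \label{lem-spaces}
\leavevmode
\begin{enumerate}
\item We have $\dim V_k=n(k)$ for $0\le k\le W$. Moreover, $V_{k_\pm}\neq0$, and $V_k=0$ for all other $k$.
\item The space $V_k$ is constant on each run.
\item Let $\Phi=\prod_{i=1}^{r_1}(x-a_i)^{-e_i}$. Then $V_{k+\Pi}=\Phi\,V_k$ for $q\Pi\le k\le W-\Pi$, and $\Phi'(0)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor defining $V_k$ has degree
\[ \gamma+\sum_i\fl{\tilde\varphi_i(k)}
   +(\gamma+1)\bigl([k=k_\pm]+\fl{\vartheta(k)}\bigr)+[k=k_*]. \]
This is $n(k)-1$ on $[0,W]$, it is $\gamma$ at $k_\pm$, and it is at most $-1$ elsewhere. This proves (1). For $k\in[0,W]\setminus\{k_*\}$ the divisor has coefficient $\gamma$ at $\infty$, and coefficient $0$ at all finite points except $a_1,\dots,a_{r_1}$. So (2) and the first part of (3) follow from the properties of the walls. Finally, $\Phi'(0)/\Phi(0)=\sum_ie_i/a_i$ is non-zero by the choice of the $a_i$.
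\end{proof}

\begin{construction}[The plane $E$ and the curve $C$] \label{constr-curve}
Let $E$ be the grid plane for $\calA$ and $\calB=\{0\}\cup\mu_{m_0}\cup\dots\cup\mu_{m_4}$. It is fixed.

For a given schedule set $\hat\psi_a=\max\psi_a$. We define a Newton datum by $d_1=\sum_a\hat\psi_a$, $d_2=k_+-k_-$, and the polygons obtained by adding $\RR^2_{\ge0}$ to
\begin{align*}
 &\conv\{(\hat\psi_a-\psi_a(k),\,k-k_-):k_-\le k\le k_+\}&&\text{at }(a,0),\\
 &\conv\{(\hat\psi_a-\psi_a(k),\,k_+-k):k_-\le k\le k_+\}&&\text{at }(a,\infty),\\
 &\conv\{(1,0),(0,q)\}&&\text{at }(1,b)\text{ for }b\in\mu_{m_1}\cup\dots\cup\mu_{m_4},\\
 &\conv\{(q',0),(0,1)\}&&\text{at }(0,b)\text{ for }b\in\mu_{m_0},\\
 &\{(0,0)\}&&\text{at all other grid points.}
\end{align*}
The points in the third and fourth line are called \emph{test points}. We will see in Lemma \ref{lem-vertices} that this datum is admissible, and we let $C$ be its tropical curve. The number of rays of $C$ is bounded by a fixed constant, and $C$ is computed from the schedule as in Convention \ref{conv-comp}.
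\end{construction}

\subsection{The realizations}

It remains to study the forms with these Newton polygons.

\begin{notation}[The linear system $\calL$] \label{not-system}
Let $\calL$ be the vector space of forms of bidegree $(d_1,d_2)$ whose local Newton polygons are contained in the given ones. We dehomogenize them and divide by $y^{-k_-}\prod_{a\in\calA}(x-a)^{\hat\psi_a}$. The conditions at the points $(a,0)$ and $(a,\infty)$ then say exactly that we obtain a function
\begin{equation} \label{eq-f}
 f=\sum_{k=k_-}^{k_+}g_k(x)\,y^k\qquad\text{with }g_k\in V_k.
\end{equation}
Let $f_{e,\nu}$ be the sum of the terms of $f$ with $k\equiv\nu$ modulo $m_e$. Let $\xi_0$ and $\xi_1$ be the finite schemes with ideals $(x^{q'},y-1)$ and $(x-1,(y-1)^q)$, respectively. For $b\in\mu_{m_e}$ we have $f(x,by)=\sum_\nu b^\nu f_{e,\nu}$. As $m_e$ is prime to $p$, the conditions at the test points are therefore equivalent to
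\begin{equation} \label{eq-test}
 f_{0,\nu}|_{\xi_0}=0\qquad\text{and}\qquad f_{e,\nu}|_{\xi_1}=0\quad(e=1,\dots,4)
\end{equation}
for all residues $\nu$.

For an unlabeled class modulo $m$ with representative $\rho\in(-m,0]$ we set
\[ \calS_\rho=\bigoplus_{j=q+1}^{q+L+1}V_{\rho+j\Pi}\,y^{\rho+j\Pi}. \]
Only slack layers strictly between $q\Pi$ and $W$ occur here. Let $u=\Phi(x)\,y^\Pi$, and let $U\subset K^2$ be the open set where $y\neq0$ and $x\notin\{a_1,\dots,a_{r_1}\}$. By Lemma \ref{lem-spaces}, the space $\calS_\rho$ is a unit on $U$ times the span of the $x^iu^j$ with $0\le i\le4$ and $0\le j\le L$.
\end{notation}

\begin{lemma}[Interpolation] \label{lem-interpolation}
For $i=0,1$ let $\xi_i^+$ be the scheme defined by the product of the ideal of $\xi_i$ and the maximal ideal of its support. Let $z\in U$ be a point with $x(z)\notin\{0,1\}$, and set $\xi=\xi_0^+\cup\xi_1^+\cup\{z\}$. Then the restriction $\calS_\rho\to H^0(\mathcal O_\xi)$ is surjective for every unlabeled $\rho$.
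\end{lemma}

\begin{proof}
We have $\partial u/\partial y=\Pi u/y\neq0$ on $U$. So the fibers of $u$ are smooth, and $x$ is a local coordinate on them. On the fiber through $(1,1)$ the ideal of $\xi_1$ thus becomes the maximal ideal. The same holds for $\xi_0$ at $(0,1)$, since $\Phi'(0)\ne0$ makes $y-1$ a local parameter on the fiber.

Hence $x$ identifies the intersection of $\xi$ with any fiber of $u$ with a subscheme of the affine line of length at most $2+2+1$. By Nakayama's lemma, $1,x,\dots,x^4$ generate $H^0(\mathcal O_\xi)$ as a $K[u]$-module. As $\xi$ has length $(q'+2)+(q+2)+1=L$, coefficients of degree less than $L$ suffice.
\end{proof}

The next lemma says that only the labeled conditions in \eqref{eq-test} matter.

\begin{lemma}[Absorption] \label{lem-absorb}
Let $f$ be as in \eqref{eq-f}, and assume that \eqref{eq-test} holds whenever $\nu$ is a label of the respective family. Then there is a $\sigma\in\sum_\rho\calS_\rho$ with $f-\sigma\in\calL$.
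\end{lemma}

\begin{proof}
Write $f=\sum_{\alpha\in\ZZ/m}f_\alpha$ according to the residues of the layers. For $\alpha\in\ZZ/m=\prod_e\ZZ/m_e$ let $\rho(\alpha)$ be the unlabeled class obtained by replacing each component of $\alpha$ that is a label by $0$. By Lemma \ref{lem-interpolation} there is a $\sigma_\alpha\in\calS_{\rho(\alpha)}$ that agrees with $f_\alpha$ on $\xi_0\cup\xi_1$. Set $\sigma=\sum_\alpha\sigma_\alpha$.

Fix a family $e$, and restrict to $\xi_0$ if $e=0$ and to $\xi_1$ otherwise. If $\nu$ is a label, then $f_{e,\nu}$ and $\sigma_{e,\nu}$ both vanish. If $\nu\neq0$ is not a label, they agree by construction. For $\nu=0$ they differ by the sum of the $f_{e,\nu'}$ over all labels $\nu'$, which vanishes. So $f-\sigma$ satisfies \eqref{eq-test}.
\end{proof}

\begin{lemma}[Solutions of $\Sigma$] \label{lem-solutions}
There is an $f\in\calL$ with $g_{k_*}\ne0$ if and only if \eqref{eq-product} holds.
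\end{lemma}

\begin{proof}
Recall that \eqref{eq-product} holds if and only if $\Sigma$ has a solution with $Y_1\ne0$. Note also that evaluation at $x=1$ is an isomorphism $V_k\to K$ whenever $n(k)=1$.

Assume first that $\Sigma$ has such a solution. Since $\Pi$ is prime to $p$, the powers $y^{\kappa+j\Pi}$ with $0\le j<q$ form a basis of $R$ for every $\kappa$. So we can write the value of each unknown as $\sum_kg_k(1)\,y^k$ with $g_k\in V_k$, the sum being taken over its layers in $[0,W]$. For a pair, Lemma \ref{lem-spaces} (2) allows us to do this with $g_{k+h}=-g_k$ on each run $[k,k+h]$. We set all other $g_k$ to zero. By Lemma \ref{lem-layers} the resulting function satisfies the labeled conditions. Lemma \ref{lem-absorb} now gives an element of $\calL$ with the same $g_{k_*}\neq0$.

Conversely, let $f\in\calL$ with $g_{k_*}\ne0$, and define the values of the unknowns by the same sums. The masked unknowns have the required form, $Y_1\neq0$, and the equations of $\Sigma$ hold by \eqref{eq-test} and Lemma \ref{lem-layers} (1). To obtain the condition on pairs, we show that $g_k+g_{k+h}=0$ for each run $[k,k+h]$.

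Let $G$ be the sum of the functions $g_k+g_{k+h}$ over all runs. By Lemma \ref{lem-layers} (2) we have $G=f_{0,1}(x,1)$, so $G$ vanishes to order at least $q'$ at $0$. On the other hand, all runs lie in $[0,q\Pi]$, and each wall varies by at most $q\Pi$ on this interval. As $\dim V_0=5$, the function $G$ is a section of a divisor of degree at most $4+r_1q\Pi<q'$ whose support does not contain $0$. Hence $G=0$.

Now let $k'$ be the layer following a run, and let $G'$ be the part of the sum $G$ that comes from the runs to the left of $k'$. Then $-G'$ is the part that comes from the right. So for all $a\in\calA\cup\{\infty\}$ concavity gives
\[ -\ord_aG'\le\min\Bigl(\max_{k<k'}\psi_a(k),\,\max_{k>k'}\psi_a(k)\Bigr)\le\psi_a(k'). \]
Thus $G'\in V_{k'}$, and this space is zero by Lemma \ref{lem-layers} (3). As all partial sums $G'$ vanish, so does each $g_k+g_{k+h}$.
\end{proof}

An element of $\calL$ realizes $C$ if and only if its coefficients at all vertices of the given polygons are non-zero. Each of these \emph{vertex coefficients} is a linear form on $\calL$.

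\begin{lemma}[Vertex coefficients] \label{lem-vertices}
The Newton datum of Construction \ref{constr-curve} is admissible. All vertex coefficients are non-zero linear forms on $\calL$ if and only if there is an $f\in\calL$ with $g_{k_*}\neq0$.
\end{lemma}

\begin{proof}
We go through the grid points $(a,b)$. Note that the elements of $\calS_0$ are invariant under $y\mapsto\zeta y$ for $\zeta\in\mu_m$, and that they lie in $\calL$ if they vanish on $\xi_0\cup\xi_1$.

\textbf{Case 1:} $b\in\{0,\infty\}$. The vertices of the polygons at $(a,0)$ and $(a,\infty)$ correspond to the vertices $(k,\psi_a(k))$ of the graph of $\psi_a$. The vertex coefficient is the coefficient of $g_k$ of order $-\psi_a(k)$ at $a$. As complete linear systems on $\PP^1$ have no base points, it is non-zero on $V_k$ whenever $V_k\ne0$.

For the middle vertex of $\vartheta_*$ this coefficient therefore vanishes if and only if $g_{k_*}=0$. For all other vertices we have $k\in\{k_-,0,W,k_+\}$. These layers are divisible by $m$, and hence unlabeled. So by Lemma \ref{lem-absorb} every element of $V_k\neq0$ occurs as $g_k$ for some $f\in\calL$.

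In the remaining cases $b$ is a root of unity.

\textbf{Case 2:} $\psi_a$ is a non-constant affine function, or $\psi_a=\vartheta_*$. Then $\psi_a$ has its maximum at a single vertex, and only this layer contributes to the restriction of our form to the line $x=a$. Up to a non-zero factor, the vertex coefficient at $(a,b)$ is thus one of those in Case 1.

\textbf{Case 3:} $\psi_a=\vartheta$. Then $(a,b)\in U$, and the vertex coefficient is $f(a,b)$ up to a non-zero factor. By Lemma \ref{lem-interpolation} some element of $\calS_0$ vanishes on $\xi_0\cup\xi_1$ but not at $(a,b)$.

\textbf{Case 4:} $(a,b)$ is a test point. By Lemma \ref{lem-interpolation} there is an $f\in\calS_0$ that agrees with $x^{q'}+(y-1)$ on $\xi_0^+$ and with $(x-1)+(y-1)^q$ on $\xi_1^+$. It lies in $\calL$, and by invariance it has exactly the given polygon at every test point.

\textbf{Case 5:} $a\in\{0,1\}$, and $(a,b)$ is not a test point. Then $b\in\mu_{m_e}\setminus\{1\}$, where $e\ge1$ if $a=0$, and $e=0$ if $a=1$. Let $\rho$ be congruent to $2$ modulo $m_e$ and to $0$ modulo $m/m_e$. This class is unlabeled. Choose $\sigma\in\calS_0$ and $\sigma'\in\calS_\rho$ that are both equal to $1$ on $\xi_a$ and to $0$ on $\xi_{1-a}$. In the families whose conditions are imposed on $\xi_a$ they lie in the same residue class, so $f=\sigma-\sigma'$ satisfies \eqref{eq-test}. Moreover, $f(a,b)=1-b^2\ne0$ since $m_e$ is odd.

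This proves the second statement. As for admissibility, the element of Case 4 does not vanish identically on any boundary line through a test point. Its zeros on such a line show that the corresponding multiplicity is non-negative. For any other line $x=a$ the multiplicity is the length of the interval on which $\psi_a$ is maximal. For $y=0$ and $y=\infty$ it is $\sum_a\psi_a(k_\pm)=\gamma$.
\end{proof}

We can now prove our main result.

\begin{theorem}[Complexity of relative realizability] \label{thm-main}
Let $K$ be an algebraically closed field of any characteristic. There are a plane $E$ over $K$, defined over a finite extension of the prime field, and a number $r_0$ such that both of the following problems are PSPACE-complete. Given a tropical curve $C$ in $\trop(E)$ with at most $r_0$ rays,
\begin{enumerate}
\item decide whether $C$ is realizable in $E$;
\item decide whether $C$ is irreducibly realizable in $E$.
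\end{enumerate}
\end{theorem}

\begin{proof}
Both problems lie in PSPACE by Proposition \ref{prop-space}. Let $E$ be the plane of Construction \ref{constr-curve}, and let $C$ be the curve of a schedule. As $K$ is infinite, Lemma \ref{lem-grid} shows that $C$ is realizable if and only if no vertex coefficient vanishes identically on $\calL$. By Lemmas \ref{lem-vertices} and \ref{lem-solutions} this is equivalent to \eqref{eq-product}. So (1) is PSPACE-hard by Proposition \ref{prop-schedule}.

For (2) it suffices to show that a general element of $\calL$ defines a reduced and irreducible curve in $E$. By Lemma \ref{lem-interpolation}, the system $\calL$ has no base points on $E$. Let $\chi$ be the minimal polynomial of $u$ on $\xi_0\cup\xi_1$, which has degree less than $L$. Up to a common unit, the functions $\chi(u)$, $x\chi(u)$, and $u\chi(u)$ lie in $\calS_0\cap\calL$. As $(x,u)$ is \'etale on $E$, the morphism defined by $\calL$ has a $2$-dimensional image and is unramified on a dense open subset. The claim now follows from Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}.
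\end{proof}

\section{Limits of General Criteria} \label{sec-criteria}

We conclude with the consequences for explicit realizability criteria.

\begin{corollary}[There is no easy rule] \label{cor-rules}
Let $E$ and $r_0$ be as in Theorem \ref{thm-main}, and consider the tropical curves in $\trop(E)$ with at most $r_0$ rays.
\begin{enumerate}
\item Their realizability cannot be decided in space polylogarithmic in the size of the input. In particular, it is not described by a finite Boolean combination of polynomial equations, inequalities, and congruences with integer coefficients in the coordinates of the weighted vectors.
\item Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither realizability nor non-realizability has certificates of polynomial size that can be checked in polynomial time.
\end{enumerate}
\end{corollary}

\begin{proof}
We can take $\Lambda$ to be the language of true quantified Boolean formulas, which is PSPACE-complete under reductions in logarithmic space. By Convention \ref{conv-comp}, an algorithm as in (1) would then decide every language in PSPACE in polylogarithmic space. This contradicts the space hierarchy theorem. A fixed Boolean combination as in (1) can be evaluated in polylogarithmic space, so it cannot describe realizability. Statement (2) follows from Theorem \ref{thm-main}, since PSPACE is closed under complements.
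\end{proof}

\begin{remark}[Smaller planes] \label{rem-open}
The curves in our reduction have exponentially large degree. By Proposition \ref{prop-time} this cannot be replaced by a polynomial bound unless $\mathrm P=\mathrm{PSPACE}$. In contrast, we have made no attempt to minimize the number of lines in the plane $E$. The construction needs many lines through each of two points, so it does not apply to planes with a uniform matroid. In particular, it does not settle the complexity of realizability in the plane $x_0+x_1+x_2+x_3=0$, which is the main example of \cite{GSW}. For this plane we only obtain the upper bounds of section \ref{sec-upper}.
\end{remark}

\end{document}
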